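\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\Real{\mathbb{R}}\def\Complex{\mathbb{C}}
\def\ii{\mathrm{i}}\def\e{\mathrm{e}}\def\d{\mathrm{d}}
\def\Re{\mathop{\rm Re}\nolimits}\def\Im{\mathop{\rm Im}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}\def\tr{\mathop{\rm tr}\nolimits}
\def\bg{\mathrm{bg}}\def\ext{\mathrm{ext}}\def\sol{\mathrm{sol}}\def\fr{\mathrm{fr}}
\def\bI{\mathbb{I}}\def\cP{\mathcal{P}}\def\cG{\mathcal{G}}\def\cF{\mathcal{F}}
\def\bq{\mathbf{q}}\def\be{\mathbf{e}}\def\bv{\mathbf{v}}\def\bp{\mathbf{p}}\def\bc{\mathbf{c}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bC{\mathbf{C}}\def\bD{\mathbf{D}}\def\bF{\mathbf{F}}
\def\bJ{\mathbf{J}}\def\bK{\mathbf{K}}\def\bL{\mathbf{L}}\def\bM{\mathbf{M}}\def\bN{\mathbf{N}}
\def\bO{\mathbf{O}}\def\bQ{\mathbf{Q}}\def\bR{\mathbf{R}}\def\bT{\mathbf{T}}\def\bU{\mathbf{U}}
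\def\bV{\mathbf{V}}\def\bW{\mathbf{W}}\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}\def\bZ{\mathbf{Z}}
\def\brho{\boldsymbol{\rho}}\def\bpsi{\boldsymbol{\psi}}\def\bxi{\boldsymbol{\xi}}
\def\bphi{\boldsymbol{\phi}}\def\bPsi{\boldsymbol{\Psi}}\def\bPi{\boldsymbol{\Pi}}
\def\bDelta{\boldsymbol{\Delta}}
\def\bpm{\begin{pmatrix}}\def\epm{\end{pmatrix}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{rhp}{Riemann-Hilbert problem}

\begin{document}

\title[Long-distance behavior of the coupled Maxwell-Bloch system]{Pulse matching, slow solitons and the polarization front for the coupled Maxwell-Bloch system with non-decaying fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-distance behavior of light in an inhomogeneously broadened $\Lambda$-configuration medium that is prepared in the dark state of a continuous-wave background.
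The backgrounds in the distant past and future may differ in amplitude and in polarization, and the input need not be small.
We first solve the coupled Maxwell-Bloch equations, globally and uniquely, by a positive-definite Riemann-Hilbert problem on the real line that requires no spectral assumptions.
We then prove that every input converges to a matched pulse whose envelope does not depend on the shape of the spectral line.
Behind this pulse, under a non-degeneracy condition on one scattering coefficient, the field converges to an explicit multi-soliton solution multiplied by a rotation of the polarization.
For a Lorentzian line, this rotation is a front that travels at the slow-light velocity and widens as the square root of the distance.
Its profile depends only on the angle between the two backgrounds, and is given by the Fredholm determinant of a Gaussian Hankel operator.
\end{abstract}

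\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

This paper concerns two light fields that travel a long distance through a medium of three-level atoms in the $\Lambda$-configuration. Each field couples one of two ground states to a common excited state. For any ratio of the two fields, one superposition of the ground states does not absorb. This \emph{dark state} is responsible for electromagnetically induced transparency (EIT) and slow light~\cite{fim}.

For lossless, one-way propagation of slowly varying envelopes, the model is the system of coupled Maxwell-Bloch equations (CMBE)
\begin{equation}
\label{e:cmbe}
\brho_t=[\ii k\bJ+\bQ,\brho],\qquad
\bQ_z=-\frac12\int_\Real[\bJ,\brho]\,g(k)\,\d k,\qquad
\bQ=\bpm0&-\bq^\dagger\\ \bq&\mathbf 0\epm,\qquad \bJ=\diag(1,-1,-1).
\end{equation}
Here $z\ge0$ is the distance and $t\in\Real$ is the retarded time. The vector $\bq(t,z)\in\Complex^2$ holds the complex conjugates of the two field envelopes. The Hermitian $3\times3$ matrix $\brho(t,z,k)$ is the density matrix of the atoms with detuning $k$, and the probability density $g$ is the shape of the spectral line. The superscripts $*$, $\top$ and $\dagger$ denote conjugate, transpose and adjoint.

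The inverse scattering transform (IST) for the two-level system goes back to~\cite{akn,gzm}, and was extended to nonzero backgrounds (NZBG) in~\cite{bgkl,abkp}. For that system, well-posedness with decaying fields was proved in~\cite{bpz}, problems on a quarter plane were reduced to Riemann-Hilbert problems (RHP) in~\cite{kot,fil}, and rigorous asymptotics for a sharp line were obtained in~\cite{lm,km}. The IST for CMBE with decaying fields is developed in~\cite{mai,bgk,cpa}.

The closest work is that of Li, Biondini and Kova\v{c}i\v{c}~\cite{lbk}, who formulated the IST for CMBE with NZBG and found three types of solitons. They assume equal amplitudes as $t\to\pm\infty$, simple eigenvalues and no spectral singularities, and they rely on the Manakov scattering theory for parallel backgrounds~\cite{kbk}. They discuss stability through the growth or decay of the reflection coefficients, but do not determine the field at large $z$. Long-time asymptotics for the focusing Manakov system, with parallel backgrounds and no solitons, were recently found in~\cite{zgxj}. That system has the same scattering problem but a different flow.

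The physics literature suggests what should happen in a dark medium. Harris~\cite{harris} predicted that the two fields acquire a common envelope, an effect known as \emph{pulse matching}. In the adiabatic approximation, a change of polarization travels slowly and keeps its shape~\cite{ghe}. Non-adiabatic corrections eventually destroy that shape~\cite{fm}. Exact soliton solutions and simulations support parts of this picture~\cite{rvb,ce}. To our knowledge, it has not been proved for general inputs, and the limiting pulse and the nonlinear front have not been identified.

In this paper we prove this picture for the full equations~\eqref{e:cmbe}. Theorem~\ref{t:solution} solves the problem for every stationary preparation of the medium, with no condition on the spectrum or on the input as $t\to+\infty$. It is the tool for our main results, which concern a dark medium as $z\to\infty$.
\begin{itemize}
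\item Every input converges to a matched pulse $(f(t),0)^\top$, and $f$ does not depend on $g$ (Theorem~\ref{t:matching}).
\item For large $t$, the field approaches an explicit multi-soliton solution times an asymptotically unitary matrix. That matrix depends on the input only through the backgrounds (Theorem~\ref{t:resolution}).
\item For a Lorentzian line, the matrix is a rotation through an explicit angle (Theorem~\ref{t:front}).
\end{itemize}
For example, let the line be a Lorentzian of width $\epsilon$, let $E_0$ be the final amplitude of the input, and let $\theta<\pi/2$ be the angle between its initial and final polarizations. If there are no slow solitons, then in a suitable basis, and uniformly in $t$ in the local mean-square sense,
\begin{equation}
\label{e:headline}
\bq(t,z)=f(t)\bpm\cos\Theta(x)\\ \sin\Theta(x)\epm+o(1),\qquad
x=\frac{E_0^2t-z}{\sqrt{8\epsilon z}},\qquad
\e^{\ii\Theta(x)}=\frac{\det(I+\ii\tan\theta\,\cG_x)}{\det(I-\ii\tan\theta\,\cG_x)}.
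\end{equation}
Here $\cG_x$ is the operator on $L^2(0,\infty)$ with kernel $\pi^{-1/2}\e^{-(u+v-x)^2}$. The same operator, with real coupling, governs the largest real eigenvalue in the real Ginibre ensemble. Its link to the Zakharov-Shabat system is due to Baik and Bothner~\cite{bb}; see also~\cite{kra}.

The solution of Lax equations by factoring an exponential is the Adler-Kostant-Symes method~\cite{rst}. In a dark medium, the exponential is a rank-one perturbation of the identity. We use this to split off the absorbed mode exactly, so that the asymptotics follow from $L^2$ estimates on the real line, without any contour deformation. The method gives convergence but no rate. We do not treat the asymptotics for media that are not dark.

The paper is organized as follows. Section~\ref{s:setup} states the problem and the assumptions. Section~\ref{s:direct} treats the direct problem at $z=0$, and Section~\ref{s:inverse} solves CMBE by an RHP. Section~\ref{s:general} gives the long-distance behavior for a general line shape, and Section~\ref{s:lorentz} computes the front for a Lorentzian. The longer calculations are in the Appendix.

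\section{Formulation and background}
\label{s:setup}

In this section we introduce the Lax pair, the background solutions and the assumptions, and we record the factorization lemma used throughout.

\subsection{The Lax pair}

We write the Lax pair, for $k$ in the upper half plane $\Complex^+$, as
\begin{equation}
\label{e:lax}
\bphi_t=\bX\bphi,\quad \bX=\bpm2\ii k&-\bq^\dagger\\ \bq&\mathbf 0\epm,\qquad
\bphi_z=\bV\bphi,\quad \bV=\frac\ii2\int_\Real\frac{\brho(t,z,k')g(k')}{k'-k}\,\d k'.
\end{equation}
The matrix $\bX$ differs from $\ii k\bJ+\bQ$ by the scalar $\ii k$. Let $\bT_z(t,t')$ be the transfer matrix of the first equation at distance $z$, with $\bT_z(t',t')=\bI$. It is entire in $k$ and unitary for real $k$, and it is a contraction when $t\ge t'$ and $\Im k\ge0$. For $\bq=0$ it equals $\bT_\fr=\diag(\e^{2\ii k(t-t')},1,1)$.

\subsection{Background solutions and initial-boundary values}

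Fix $\bq_-\ne0$, and let $\lambda_-=\mathrm{sign}(k)(k^2+|\bq_-|^2)^{1/2}$. For a constant field of this amplitude, $\bX$ has the eigenvalues $\ii(k+\lambda_-)$, $0$ and $\ii(k-\lambda_-)$. Let $\varrho_1,\varrho_2,\varrho_3$ be bounded real measurable functions of $k$, and set
\[
\bq_\bg(z)=\e^{-\ii wz/2}\bq_-,\qquad w=\int_\Real(\varrho_1-\varrho_3)\frac{g}{\lambda_-}\,\d k.
\]
Let $\brho_\bg(z,k)$ act as $\varrho_1,\varrho_2,\varrho_3$ on the three eigenspaces of $\bX$ for the field $\bq_\bg(z)$. Its lower left block is $-\ii(\varrho_1-\varrho_3)\bq_\bg/(2\lambda_-)$, so this pair solves~\eqref{e:cmbe}. These are the background solutions of~\cite{lbk}.

\begin{definition}
\label{d:solution}
A solution with input $\bq_0(t)$ consists of a field $\bq$ and a bounded measurable Hermitian matrix $\brho$, absolutely continuous in $t$, that satisfy the first equation in~\eqref{e:cmbe} together with
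\begin{gather}
\label{e:field}
\bq(t,z)=\bq_0(t)+\int_0^z\!\!\int_\Real(\rho_{21},\rho_{31})^\top g\,\d k\,\d z',\\
\label{e:past}
\lim_{t\to-\infty}\int_0^z\!\!\int_\Real|\brho-\brho_\bg|\,g\,\d k\,\d z'=0\qquad\text{for every }z>0.
\end{gather}
Density matrices that agree almost everywhere with respect to $g\,\d k\,\d z$ are identified.
\end{definition}

We use the following assumptions. Each theorem says which ones it needs.
\begin{enumerate}
\item[(A1)] \textbf{Line shape and distant past.} The density $g$ is bounded, $\bq_0\in L^2_{\rm loc}(\Real)$, and $\bq_0-\bq_-\in L^1\cap L^2(-\infty,0)$.
\item[(A2)] \textbf{Dark medium.} $\varrho_1=\varrho_3=0$ and $\varrho_2=1$.
\item[(A3)] \textbf{Distant future.} $\bq_0-\bq_+\in L^1\cap L^2(0,\infty)$ for some $\bq_+$ with $\bq_+^\dagger\bq_-\ne0$. Also, $g>0$ almost everywhere.
\item[(A4)] \textbf{Non-degeneracy.} The scattering coefficient $b(k)$ of Lemma~\ref{l:data} has no zero on $\Real\cup\{\ii|\bq_+|\}$, and its zeros $k_1,\dots,k_N\in\Complex^+$ are simple.
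\end{enumerate}

Equations~\eqref{e:cmbe} are invariant under constant unitary changes of the ground-state basis. We may therefore take
\begin{equation}
\label{e:basis}
\bq_-=(q_-,0)^\top,\qquad \bq_+=E_0(\cos\theta,\sin\theta)^\top,\qquad E_0>0,\quad 0\le\theta<\pi/2,
\end{equation}
where $q_-$ is complex and unrelated to $E_0$. Let $\be_1,\be_2,\be_3$ be the standard basis. The dark state is then $\be_3$, and (A2) reads $\brho_\bg=\be_3\be_3^\dagger$.

\subsection{Notation and outer factors}

We write $\|\cdot\|_2$ for the norm in $L^2(\Real,\d k)$, and $o_2(1)$ for a term that tends to zero in this norm. The Hardy spaces $H^p$ refer to $\Complex^+$. The orthogonal projections of $L^2$ onto $H^2$ and its complement are $\cP_+$ and $\cP_-$. For a $2\times2$ matrix $\bU$ we put $\bU_\ext=\diag(1,\bU)$. The $2\times2$ rotation through the angle $\theta$ is $\bR(\theta)$, and $\nu=\tan\theta$.

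\begin{lemma}
\label{l:outer}
Let $\bW(k)$ be a measurable Hermitian matrix with $c\le\bW\le1/c$ on $\Real$, where $c>0$. Let $\bA_\infty$ be a constant matrix with $\bW-\bA_\infty^\dagger\bA_\infty\in L^2$.
\begin{enumerate}
\item[(i)] There is exactly one $\bA$ with $\bA^{\pm1}\in H^\infty$, $\bA-\bA_\infty\in H^2$ and $\bA^\dagger\bA=\bW$ on $\Real$.
\item[(ii)] Suppose that $\widetilde\bA^{\pm1}$ are bounded by $1/c$ on $\Real$ and that $\widetilde\bA-\bA_\infty\in L^2$. Then, with $C$ depending only on $c$ and the size of the matrices,
\[
\|\bA-\widetilde\bA\|_2\le C\big(\|\bW-\widetilde\bA^\dagger\widetilde\bA\|_2+\|\cP_-(\widetilde\bA-\bA_\infty)\|_2+\|\cP_-(\widetilde\bA^{-1}-\bA_\infty^{-1})\|_2\big).
\]
\end{enumerate}
\end{lemma}

We call $\bA$ the \emph{outer factor} of $\bW$ with limit $\bA_\infty$. By the maximum principle, $\bA^{\pm1}$ are bounded by $c^{-1/2}$ throughout $\Complex^+$. Part (i) is a normalized form of a classical theorem. Both parts are proved in Appendix~\ref{a:outer}.

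\section{Direct scattering problem}
\label{s:direct}

We first relate the $L^2$ norms in $t$ and in $k$. We then construct the one Jost eigenfunction that we need, and its scattering data.

\subsection{Transfer matrices}

\begin{lemma}
\label{l:transfer}
Consider fields in $L^2(t',t'')$ and their transfer matrices.
\begin{enumerate}
\item[(i)] For $j=1,2$ and $t'\le t\le t''$,
\begin{equation}
\label{e:plancherel}
\|(\bT(t,t')-\bI)\be_{j+1}\|_2^2=\pi\int_{t'}^t|q_j(\tau)|^2\,\d\tau .
\end{equation}
Moreover $\bT-\bT_\fr\in L^2$, and $\bq\mapsto\bT-\bT_\fr$ is continuous from $L^2(t',t'')$ to $L^2(\Real,\d k)$.
\item[(ii)] Suppose that $\bT_n(t,t')-\bT_\fr$ converges in $L^2$ for each $t\in[t',t'']$. Then the fields $\bq_n$ converge in $L^2(t',t'')$, and their limit has the limiting transfer matrices.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:transfer}.

\subsection{The dark Jost eigenfunction}

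Assume (A1). The matrix $\brho_\bg(0,k)$ commutes with the limit of $\bX$ as $t\to-\infty$, and $\bq_0-\bq_-$ is integrable there. Hence the limit
\begin{equation}
\label{e:rho0}
\brho_0(t,k)=\lim_{t'\to-\infty}\bT_0(t,t')\,\brho_\bg(0,k)\,\bT_0(t,t')^\dagger
\end{equation}
exists uniformly in $k\in\Real$. It is the state of the medium at the entrance, and it tends uniformly to $\brho_\bg(0,k)$ as $t\to-\infty$.

Under (A2) we have $\brho_0=\bpsi\bpsi^\dagger$, where
\[
\bpsi(t,k)=\lim_{t'\to-\infty}\bT_0(t,t')\be_3=\be_3-\int_{-\infty}^t\bT_0(t,\tau)\be_1\,q_{0,2}(\tau)^*\,\d\tau .
\]
The limit is uniform on $\Im k\ge0$. From this formula, identity~\eqref{e:plancherel} and Fatou's lemma,
\begin{equation}
\label{e:jost}
|\bpsi-\be_3|\le\int_{-\infty}^t|q_{0,2}|\,\d\tau,\qquad
\|\bpsi-\be_3\|_2^2\le\pi\int_{-\infty}^t|q_{0,2}|^2\,\d\tau .
\end{equation}
The function $\bpsi(t,\cdot)$ is analytic in $\Complex^+$ and continuous up to $\Real$. It tends to $\be_3$ as $k\to\infty$ by the Riemann-Lebesgue lemma. It satisfies $|\bpsi|\le1$, with equality on $\Real$. It never vanishes, because it is a nonzero solution of a linear equation in $t$.

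\subsection{Scattering data}

Assume now (A1)--(A3). As in~\cite{lbk}, let $\lambda=(k^2+E_0^2)^{1/2}$, with $\lambda\sim k$ and the cut $\ii[-E_0,E_0]$. Put $\zeta=k+\lambda$ and $\hat\zeta=k-\lambda=-E_0^2/\zeta$. The matrix
\[
\bX_+(k)=\bpm2\ii k&-E_0\\E_0&0\epm
\]
has the eigenvalues $\ii\zeta$ and $\ii\hat\zeta$. Both $\zeta$ and $\hat\zeta$ lie in $\Complex^+$ when $k$ does. For real $k$, a unitary matrix of eigenvectors is
\[
\bY=\Big(1+\frac{E_0^2}{\zeta^2}\Big)^{-1/2}\bpm1&-\ii E_0/\zeta\\-\ii E_0/\zeta&1\epm=\bI+O\Big(\frac1{1+|k|}\Big).
\]
We split $\bpsi$ along the final polarization by writing
\[
\bR_\ext(\theta)^{-1}\bpsi=\bpm\bxi\\ \beta\epm,\qquad \bxi(t,k)\in\Complex^2,\quad \beta(t,k)\in\Complex .
\]

\begin{lemma}
\label{l:data}
The following hold as $t\to+\infty$.
\begin{enumerate}
\item[(i)] $\beta(t,k)$ converges uniformly on $\Im k\ge0$ to a function $b(k)$, and $b(\infty)=\cos\theta$.
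\item[(ii)] There are functions $\eta_1,\eta_2$ on $\Real$ with $|\eta_1|^2+|\eta_2|^2+|b|^2=1$ such that
\[
\bxi=\bxi_{\rm as}+o_2(1),\qquad \bxi_{\rm as}=\bY\big(\eta_1\e^{\ii\zeta t},\eta_2\e^{\ii\hat\zeta t}\big)^\top .
\]
The functions $\eta_1$, $\eta_2-\sin\theta$ and $b-\cos\theta$ belong to $L^2$.
\item[(iii)] If $b(k_j)=0$ with $k_j\in\Complex^+\setminus\{\ii E_0\}$, then there is a vector $\bc_j\ne0$ such that
\[
|\bxi(t,k_j)-\e^{t\bX_+(k_j)}\bc_j|+|\beta(t,k_j)|=o\big(|\e^{t\bX_+(k_j)}\bc_j|\big).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:data}. The function $b$ corresponds to the coefficient $b_{2,2}$ of~\cite{lbk}.

\begin{remark}[On assumption (A4)]
If the input jumps from $\bq_-$ to $\bq_+$ at $t=0$, then $b\equiv\cos\theta$. Since $\bT_0$ is a contraction, $b$ depends continuously in the supremum norm on $L^1$ perturbations of the input. So (A4) is an open condition, and it is met for every angle $\theta<\pi/2$. Nothing is assumed about the other coefficient, $a_{1,1}$, of~\cite{lbk}.
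\end{remark}

Under (A4) we need one more function. Let $\mathcal Ch(\zeta)=\frac1{\pi\ii}\int_\Real h(y)(y-\zeta)^{-1}\d y$, whose real part on $\Real$ is $h$. Let $h_1$ and $h_2$ vanish on $[-E_0,E_0]$, and for real $k$ let
\[
h_1(\zeta(k))=\tfrac12\log(1-|\eta_1|^2),\qquad h_2(\zeta(k))=\log\frac{|b|}{\cos\theta}-\tfrac12\log(1-|\eta_1|^2).
\]
Both are bounded and in $L^2$, because $1-|\eta_1|^2\ge|b|^2\ge c>0$ and $1\le\d\zeta/\d k\le2$. Define
\[
\log\delta(\zeta)=\mathcal Ch_1(\zeta)+\mathcal Ch_2(\hat\zeta)+\log(\cos\theta)\;\mathcal C1_{[-E_0,E_0]}(\zeta),\qquad\zeta\in\Complex^+ .
\]
Then $\delta^{\pm1}\in H^\infty$, and for real $k$,
\begin{equation}
\label{e:delta}
|\delta(\zeta)|^2=1-|\eta_1|^2,\qquad |\delta(\zeta)\delta(\hat\zeta)|=|b|.
\end{equation}
Put $\delta_\infty=\e^{\mathcal Ch_2(0)}$ and $\delta_0=\cos\theta\,\e^{\mathcal Ch_1(0)}$. The functions $\mathcal Ch_j$ lie in $H^2$ and are analytic at $0$. Hence $\delta(\zeta)-\delta_\infty$ and $\delta(\hat\zeta)-\delta_0$ lie in $L^2(\d k)$. We set
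\[
\bC=\diag(1/\delta_\infty,\cos\theta/\delta_0),\qquad \bDelta(k)=\bC\,\delta(-\ii\bX_+(k)),
\]
using the holomorphic functional calculus. The matrix $\bC$ is unitary. The matrices $\bDelta^{\pm1}$ are analytic in $\Complex^+$. They are bounded there, because the eigenvectors of $\bX_+$ are uniformly independent away from $k=\ii E_0$.

Finally, $\bX_\chi=\diag(\bC\bX_+\bC^{-1},0)$ is the Lax matrix of the constant field $(E_0\e^{\ii\chi},0)^\top$, where
\begin{equation}
\label{e:chi}
\chi=\frac1\pi\int_\Real\log\frac{(1-|\eta_1|^2)\cos\theta}{|b|}\,\frac{\d k}{\lambda}.
\end{equation}

\section{Propagation and inverse problem}
\label{s:inverse}

\subsection{Riemann-Hilbert problem and reconstruction formula}

We keep $t$ fixed and solve the second equation in~\eqref{e:lax}. Its solution is determined by the state of the medium at the entrance.

\begin{rhp}
\label{r:main}
Find $\bPsi(t,z,\cdot)$ with $\bPsi^{\pm1}\in H^\infty$ and $\bPsi-\bI\in H^2$ such that
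\begin{equation}
\label{e:rhp}
\bPsi^\dagger\bPsi=\bW(t,z,k)\coloneqq\exp\big(-\pi zg(k)\brho_0(t,k)\big),\qquad k\in\Real .
\end{equation}
\end{rhp}

If we extend $\bPsi$ to the lower half plane as $\bPsi(k^*)^{-\dagger}$, then~\eqref{e:rhp} becomes the jump condition $\bPsi_+=\bPsi_-\bW$. By Lemma~\ref{l:outer}, the problem always has a unique solution.

\begin{theorem}
\label{t:solution}
Under (A1), CMBE have exactly one solution in the sense of Definition~\ref{d:solution}. It is given by $\brho=\bPsi\brho_0\bPsi^{-1}$ and Equation~\eqref{e:field}. Moreover,
\begin{equation}
\label{e:intertwine}
\bT_z(t,t')=\bPsi(t,z)\,\bT_0(t,t')\,\bPsi(t',z)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Preliminaries.} Take any bounded solution of~\eqref{e:cmbe}, not necessarily satisfying~\eqref{e:past}. For $k\in\Complex^+$, define $\bPsi$ by $\bPsi_z=\bV\bPsi$ and $\bPsi|_{z=0}=\bI$. We have $\bV=-\pi\cP_+(g\brho)\in H^2$, and $\bV+\bV^\dagger$ is the Poisson integral of the bounded function $-\pi g\brho$. Therefore $\bPsi^{\pm1}\in H^\infty$ and $\bPsi-\bI\in H^2$, with bounds depending only on $z$ and $\sup|g\brho|$. On the real line,
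\begin{equation}
\label{e:Wz}
(\bPsi^\dagger\bPsi)_z=-\pi g\,\bPsi^\dagger\brho\bPsi .
\end{equation}
Equations~\eqref{e:cmbe} give $\bV_t=[\bX,\bV]+\bQ_z$. By Duhamel's formula, $\partial_z\bT_z(t,t')=\bV(t)\bT_z-\bT_z\bV(t')$, and~\eqref{e:intertwine} follows. Since transfer matrices are unitary on $\Real$,
\begin{equation}
\label{e:Wt}
(\bPsi^\dagger\bPsi)(t,z)=\bT_0(t,t')\,(\bPsi^\dagger\bPsi)(t',z)\,\bT_0(t,t')^\dagger .
\end{equation}

For the background solution, $\bPsi_\bg$ does not depend on $t$. By~\eqref{e:intertwine} it maps the eigenspaces of $\bX$ at $z=0$ to those at distance $z$. Hence $\brho_\bg(z)\bPsi_\bg=\bPsi_\bg\brho_\bg(0)$, and~\eqref{e:Wz} gives $\bPsi_\bg^\dagger\bPsi_\bg=\exp(-\pi zg\brho_\bg(0))$.

\emph{Uniqueness.} We have $(\bPsi_\bg^{-1}\bPsi)_z=\bPsi_\bg^{-1}(\bV-\bV_\bg)\bPsi$. So condition~\eqref{e:past} implies $\|\bPsi(t',z)-\bPsi_\bg(z)\|_2\to0$ as $t'\to-\infty$. Taking this limit in~\eqref{e:Wt} and using~\eqref{e:rho0}, we obtain~\eqref{e:rhp}. This determines $\bPsi$, hence $\bV$, $g\brho$ and $\bq$.

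\emph{Existence.} Solve RHP~\ref{r:main} at $t=0$ only, and put $\brho(0,z,k)=\bPsi\brho_0\bPsi^{-1}$. Since $\bPsi\bW^{-1/2}$ is unitary and $\bW$ commutes with $\brho_0$, this matrix is unitarily similar to $\brho_0$. It is therefore Hermitian and bounded.

Let $\bO=\bPsi(0,z+h)\bPsi(0,z)^{-1}-\bI\in H^2$. Lemma~\ref{l:outer} gives $\|\bO\|_2=O(h)$, and~\eqref{e:rhp} gives
\[
\bO+\bO^\dagger+\bO^\dagger\bO=\e^{-\pi hg\brho(0,z)}-\bI .
\]
Taking the Cauchy integral at $k\in\Complex^+$ yields $\bO(k)=h\bV(0,z,k)+O(h^2)$. Thus $\bPsi_z=\bV\bPsi$ at $t=0$.

Next, solve~\eqref{e:cmbe} with this $\brho(0,z,k)$ and the input $\bq_0$. Replacing $\bq$ by $\widetilde\bq$ changes $\brho(t,z,k)$ by at most $C|\int_0^t|\bq-\widetilde\bq|\,\d\tau|$, uniformly in $k$. So successive Picard iterates of~\eqref{e:field} differ by $O((C|t|z)^n/n!^2)$, and they converge for all $t\in\Real$ and $z\ge0$.

For this solution, Equations~\eqref{e:Wt} and~\eqref{e:intertwine} extend~\eqref{e:rhp} and the identity $\brho=\bPsi\brho_0\bPsi^{-1}$ from $t=0$ to all $t$. As $t\to-\infty$, $\brho_0\to\brho_\bg(0)$ uniformly, so $\bPsi-\bPsi_\bg=o_2(1)$ by Lemma~\ref{l:outer}. This gives~\eqref{e:past}.
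\end{proof}

\subsection{Reduction for a dark medium}
\label{s:reduction}

Assume (A2), and let
\[
s(z,k)=\e^{\ii zG(k)/2},\qquad G(k)=\int_\Real\frac{g(k')}{k'-k}\,\d k' .
\]
Then $s^{\pm1}\in H^\infty$, $s-1\in H^2$ and $|s|\le1$. As $z\to\infty$, $s$ decays exponentially on compact subsets of $\Complex^+$. On the real line $|s|^2=\e^{-\pi zg}$, so
\[
\bW=\bI-\bpsi\bpsi^\dagger+|s|^2\bpsi\bpsi^\dagger .
\]
This weight degenerates as $z\to\infty$. We replace it by one that does not.

Let $\bK\in H^\infty$ be a $3\times2$ matrix that differs from a constant by an $H^2$ function, with $|\det(\bK,\bpsi)|\ge c>0$ on $\Real$. The matrix $\bK^\dagger(\bI-\bpsi\bpsi^\dagger)\bK$ has determinant $|\det(\bK,\bpsi)|^2$, so it has an outer factor $\bA$. Define
\begin{equation}
\label{e:reduction}
\bF=(\bK\bA^{-1},\,\bpsi/s),\qquad \bZ=\bPsi\bF,\qquad
\bp=\bA^{-\dagger}\bK^\dagger\bpsi,\qquad
\bL=\bpm\bI_2&0\\ s\bp^\dagger&1\epm .
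\end{equation}
Multiplying out $\bF^\dagger\bW\bF$, and using~\eqref{e:intertwine}, we find on $\Real$
\begin{equation}
\label{e:ZL}
\bZ^\dagger\bZ=\bL^\dagger\bL,\qquad
\bT_z(t,t')=\bZ(t)\,\big[\bF(t)^{-1}\bT_0(t,t')\bF(t')\big]\,\bZ(t')^{-1}.
\end{equation}
The matrices $\bL^{\pm1}$ are bounded uniformly in $z$, so Lemma~\ref{l:outer} applies with uniform constants.

\section{Long-distance behavior, part I: general line shape}
\label{s:general}

We treat first the times $t$ that stay bounded above, and then the times that tend to $+\infty$. Together these cases cover all $t$.

\subsection{Pulse matching}

We need a matrix $\bK$ for which $\bF$ is invertible in all of $\Complex^+$. The next statement is a disc-algebra version of Tolokonnikov's completion lemma.

\begin{lemma}
\label{l:completion}
For each $t$ there is a $\bK\in H^\infty$ with $\bK-(\be_1,\be_2)\in H^2$ such that $\det(\bK,\bpsi)$ is invertible in $H^\infty$.
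\end{lemma}

\begin{proof}
In the variable $(k-\ii)/(k+\ii)$, the entries of $\bpsi$ lie in the disc algebra and have no common zero. So $\ell\bpsi=1$ for some row $\ell$ in that algebra. By approximation, there is a polynomial row $\ell$ with $|\ell\bpsi-1|<1/2$ on the closed disc.

The Euclidean algorithm writes this $\ell$ as a scalar polynomial times $\be_3^\top\bM$, where $\bM$ is a polynomial matrix with determinant one. Let $\bK$ consist of the first two columns of $\bM^{-1}$. Then $\det(\bK,\bpsi)=\be_3^\top\bM\bpsi$ has no zero on the closed disc. Adding constant multiples of $\bpsi$ to the columns of $\bK$, and multiplying by a constant invertible $2\times2$ matrix, we arrange that $\bK(\infty)=(\be_1,\be_2)$.
\end{proof}

With this $\bK$ and with $\bA_\infty=\bI$, set $\bB(t,k)=(\bI-\bpsi\bpsi^\dagger)\bK\bA^{-1}$. Its columns form an orthonormal basis of $\bpsi^\perp$, and its construction does not involve $g$ or $z$.

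\begin{theorem}[Pulse matching]
\label{t:matching}
Assume (A1) and (A2). There is a scalar function $f\in L^2_{\rm loc}(\Real)$ such that, for every $t_1\in\Real$,
\[
\lim_{z\to\infty}\ \sup_{t\le t_1}\int_t^{t+1}\big|\bq(\tau,z)-(f(\tau),0)^\top\big|^2\,\d\tau=0 .
\]
The function $f$ does not depend on $g$. It is the potential for which the $2\times2$ Lax matrix $\big(\begin{smallmatrix}2\ii k&-f^*\\f&0\end{smallmatrix}\big)$ has the transfer matrices $\bB(t)^\dagger\bT_0(t,t')\bB(t')$.
\end{theorem}

\begin{proof}
Fix $t$. We have $\bp\in L^2\cap L^\infty$, and $\bZ$ is the outer factor of $\bL^\dagger\bL$ with limit $\bI$. Lemma~\ref{l:outer} with $\widetilde\bA=\bL$ gives
\begin{equation}
\label{e:ZminusL}
\|\bZ-\bL\|_2\le C\|\cP_-(s\bp^\dagger)\|_2 .
\end{equation}
The operators $h\mapsto\cP_-(sh)$ are contractions. They annihilate $H^2$, and for $a\in\Complex^+$ they send $1/(k-a)$ to $s(z,a)/(k-a)$. These functions together with $H^2$ span a dense subspace of $L^2$. Hence the right side of~\eqref{e:ZminusL} tends to zero as $z\to\infty$. The unitary matrix $\bO=\bZ\bL^{-1}$ therefore equals $\bI+o_2(1)$.

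Since $\bK\bA^{-1}=\bB+\bpsi\bp^\dagger$, we have $\bF=(\bB,\bpsi)\diag(1,1,1/s)\bL$. The matrix $\bT_0(t,t')$ is unitary and maps $\bpsi(t')$ to $\bpsi(t)$. So~\eqref{e:ZL} becomes
\begin{equation}
\label{e:matching}
\bT_z(t,t')=\bO(t)\,\diag\big(\bB(t)^\dagger\bT_0(t,t')\bB(t'),\,1\big)\,\bO(t')^\dagger .
\end{equation}
By Lemma~\ref{l:transfer}(ii), $\bq(\cdot,z)$ converges in $L^2_{\rm loc}$. The transfer matrices of the limit are the middle factor in~\eqref{e:matching}. They fix $\be_3$, so the second component of the limit vanishes.

It remains to control $t\to-\infty$. By~\eqref{e:jost}, we may take $\bK=(\be_1,\be_2)$ for all sufficiently negative $t$. Then $\bA-\bI$, $\bp$, $\bB-\bK$ and $\bO-\bI$ are $o_2(1)$ as $t\to-\infty$, uniformly in $z$. Equation~\eqref{e:matching} and Lemma~\ref{l:transfer} give $\bq(t_n+\cdot,z_n)\to\bq_-$ in $L^2(0,1)$ for all sequences $t_n\to-\infty$ and $z_n\ge0$. The same then holds for $(f,0)^\top$, and the convergence is uniform on $t\le t_1$.
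\end{proof}

\subsection{Slow solitons and rotation of the polarization}

Assume (A1)--(A4). We describe the two ingredients of the limit, starting with the solitons.

Let $\bv_1,\dots,\bv_N$ be nonzero vectors attached to distinct points $k_1,\dots,k_N\in\Complex^+$. Define
\begin{equation}
\label{e:dressing}
\bD[k_j,\bv_j]=\bD_N\cdots\bD_1,\qquad \bD_j(k)=\bI-\frac{k_j-k_j^*}{k-k_j^*}\bPi_j ,
\end{equation}
where $\bPi_j$ is the orthogonal projection onto $(\bD_{j-1}\cdots\bD_1)(k_j)\bv_j$. This matrix is unitary on $\Real$. It depends continuously on the points and on the complex lines spanned by the vectors, and it is covariant under constant unitary matrices. We apply it to
\begin{equation}
\label{e:vj}
\bv_j(t,z)=\bpm\bDelta(k_j)\,\e^{t\bX_+(k_j)}\bc_j\\-s(z,k_j)\epm,
\end{equation}
which solves $\partial_t\bv_j=\bX_\chi(k_j)\bv_j$. By the dressing method~\cite{zs}, $\bD(t)\e^{(t-t')\bX_\chi}\bD(t')^{-1}$ is the transfer matrix of the $N$-soliton field
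\begin{equation}
\label{e:qsol}
\bq_\sol(t,z)=\bpm E_0\e^{\ii\chi}\\0\epm+4\sum_{j=1}^N\Im k_j\bpm(\bPi_j)_{21}\\(\bPi_j)_{31}\epm .
\end{equation}

The second ingredient is a $2\times2$ factorization. For real $k$ let
\begin{equation}
\label{e:model}
\sigma(t,z,k)=\nu\,s(z,k)\,\e^{-\ii\hat\zeta t},\qquad \bL_\sigma=\bpm1&0\\ \sigma&1\epm .
\end{equation}
Let $\bN(t,z,k)$ be the outer factor of $\bL_\sigma^\dagger\bL_\sigma$ with limit $\bL_\nu$, and put $\bU(t,z)=\bN(t,z,\ii)$. This matrix involves only $\theta$, $E_0$ and $g$. It is the identity when $\theta=0$.

\begin{theorem}[Soliton resolution]
\label{t:resolution}
Assume (A1)--(A4). As $\min(t,z)\to+\infty$, we have $\bU^\dagger\bU\to\bI$ and
\[
\int_0^1\big|\bq(t+\tau,z)-\bU(t,z)\,\bq_\sol(t+\tau,z)\big|^2\,\d\tau\to0 .
\]
\end{theorem}

No relation between $t$ and $z$ is required. The theorem therefore includes solitons that travel together, and solitons that travel with the front.

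We use the reduction of Section~\ref{s:reduction} with the constant matrix $\bK=\bR_\ext(\theta)(\be_1,\be_2)$. Then $\bK^\dagger\bpsi=\bxi$ and $\det(\bK,\bpsi)=\beta$. For large $t$, $\beta$ is bounded away from zero on $\Real$, uniformly in $t$. So $\bA$ is the outer factor of $\bI-\bxi\bxi^\dagger$, and we take its limit to be $\bA_\infty=\diag(1,\cos\theta)$. Its behavior is described by the next lemma, proved in Appendix~\ref{a:block}.

\begin{lemma}
\label{l:block}
As $t\to+\infty$:
\begin{enumerate}
\item[(i)] $\bA(t,k)\to\bDelta(k)$ locally uniformly in $\Complex^+$;
\item[(ii)] $\bA(t+\tau)\e^{\tau\bX_+}\bA(t)^{-1}=\bC\e^{\tau\bX_+}\bC^{-1}+o_2(1)$ for each $\tau\in[0,1]$;
\item[(iii)] $\bp-(0,\nu\e^{\ii\hat\zeta t})^\top$ is the sum of an $o_2(1)$ term and a term dominated by a fixed $L^2$ function.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:resolution}]
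It suffices to show that any sequences $t_n,z_n\to+\infty$ have a subsequence along which the claims hold. Fix $\tau\in[0,1]$. On $\Real$, the matrices $\bA^{\pm1}$, $\bL^{\pm1}$, $\bZ^{\pm1}$, $\bN^{\pm1}$ and $\bF^{-1}$ are bounded uniformly in $n$. Products of them therefore preserve $o_2(1)$ errors.

\emph{Step 1: the middle factor in~\eqref{e:ZL}.} Let $\bM_n=\bF(t_n+\tau)^{-1}\bT_0(t_n+\tau,t_n)\bF(t_n)$. Its last column is $\be_3$. By (A3) and Lemma~\ref{l:transfer}(i), $\bT_0\bK=\bK\e^{\tau\bX_+}+o_2(1)$. Also $\bF^{-1}\bK=\big(\begin{smallmatrix}\bA\\0\end{smallmatrix}\big)$. Lemma~\ref{l:block}(ii) then gives
\begin{equation}
\label{e:step1}
\bM_n=\e^{\tau\bX_\chi}+o_2(1).
\end{equation}

\emph{Step 2: the rotation.} Up to $L^2$ terms, $\bZ$, $\bF$ and $\bL$ all equal the constant matrix $\diag(1,\bL_\nu)$. Let $\bZ^\circ$ be the outer factor of $\bL^\dagger\bL$ with that limit. Write $\bN_n=\bN_\ext(t_n,z_n,\cdot)$.

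Since $g>0$ almost everywhere, $s(z_n,\cdot)\to0$ boundedly almost everywhere on $\Real$. By Lemma~\ref{l:block}(iii), and because $\e^{\ii\hat\zeta\tau}-1\in L^2$, dominated convergence gives
\[
s\bp(t_n+\tau)^\dagger=(0,\sigma(t_n,z_n,\cdot))+o_2(1).
\]
Lemma~\ref{l:outer} then yields
\begin{equation}
\label{e:step2}
\bZ^\circ(t_n+\tau,z_n)=\bN_n+o_2(1).
\end{equation}

Since $|\sigma|=\nu|s|$, we have $\bN_n-\bN_n^{-\dagger}\to0$ in $L^2$ of the Poisson measure $\d k/(\pi(1+k^2))$. In that space, the three terms of
\[
\bN_n-\bN_n^{-\dagger}=\big[\bN_n-\bN_n(\ii)\big]+\big[\bN_n(\ii)-\bN_n(\ii)^{-\dagger}\big]-\big[\bN_n^{-1}-\bN_n(\ii)^{-1}\big]^\dagger
\]
are orthogonal, so each tends to zero. Along a subsequence, $\bU(t_n,z_n)$ therefore tends to a unitary matrix $\bU^\star$. Moreover $\bN_n\to\bU^\star_\ext$ in the Poisson norm, and hence locally uniformly in $\Complex^+$. By~\eqref{e:step2}, $\bZ^\circ$ has the same limit in $\Complex^+$.

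\emph{Step 3: the zeros.} By Lemma~\ref{l:data}(i) and Rouch\'e's theorem, for large $t$ the function $\beta(t,\cdot)$ has exactly $N$ zeros $k_j(t)$. They are simple, and $|k_j(t)-k_j|\le C|\beta(t,k_j)|$. We have $\det\bF=\beta/(s\det\bA)$, and the kernel of $\bF$ at $k_j(t)$ is spanned by
\[
\widetilde\bv_j(t,z)=\bpm\bA\bxi\\-s\epm\bigg|_{k=k_j(t)} .
\]
The matrix $\bZ(\bZ^\circ)^{-1}$ lies in $H^\infty$ and in $\bI+H^2$, and it is unitary on $\Real$. It annihilates $\bZ^\circ\widetilde\bv_j$ at $k_j(t)$. Multiplying on the right by $\bD_1^{-1},\dots,\bD_N^{-1}$ in turn creates no poles and removes the zeros of the determinant. What remains is the outer factor of $\bI$ with limit $\bI$, which is $\bI$. Hence
\begin{equation}
\label{e:step3}
\bZ=\bD[k_j(t),\bZ^\circ\widetilde\bv_j]\,\bZ^\circ .
\end{equation}

We claim that the angle between the lines spanned by $\widetilde\bv_j$ and $\bv_j$ tends to zero as $\min(t,z)\to\infty$. Let $\varepsilon(t)=|\e^{t\bX_+(k_j)}\bc_j|$, so that $\e^{-Ct}\le\varepsilon(t)\le\e^{-ct}$ for large $t$. Lemma~\ref{l:data}(iii) gives $k_j(t)-k_j=o(\varepsilon)$. Since $|\bxi|\le1$, its $k$-derivative is bounded near $k_j$. With Lemma~\ref{l:block}(i), we get
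\[
(\bA\bxi)(t,k_j(t))=\bDelta(k_j)\e^{t\bX_+(k_j)}\bc_j+o(\varepsilon).
\]
For the last component there are two cases. If $z\le t^2$, then $s(z,k_j(t))/s(z,k_j)=\e^{O(z\varepsilon)}\to1$. If $z>t^2$, both values of $s$ are $O(\e^{-ct^2})=o(\varepsilon)$. The claim follows.

\emph{Step 4: the limit.} Pass to a further subsequence along which the line of each $\bv_j(t_n,z_n)$ converges, to the line of some $\bv_j^\star$. Put $\bD^\star(\tau)=\bD[k_j,\e^{\tau\bX_\chi(k_j)}\bv_j^\star]$, and let $\bq^\star(\tau)$ be the field~\eqref{e:qsol} that it produces. Then $\bq_\sol(t_n+\cdot,z_n)\to\bq^\star$ uniformly on $[0,1]$. By Steps 2 and 3, the first factor in~\eqref{e:step3}, at time $t_n+\tau$, equals $\bU^\star_\ext\bD^\star(\tau)\bU^{\star\dagger}_\ext+o_2(1)$.

The matrix $\bN_n$ commutes with $\bT_\fr$, and $\e^{\tau\bX_\chi}-\bT_\fr\in L^2$. So by dominated convergence,
\[
\bN_n\e^{\tau\bX_\chi}\bN_n^{-1}=\bU^\star_\ext\e^{\tau\bX_\chi}\bU^{\star\dagger}_\ext+o_2(1).
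\]
Inserting~\eqref{e:step1}--\eqref{e:step3} into~\eqref{e:ZL}, we obtain
\[
\bT_{z_n}(t_n+\tau,t_n)=\bU^\star_\ext\,\bD^\star(\tau)\,\e^{\tau\bX_\chi}\,\bD^\star(0)^{-1}\,\bU^{\star\dagger}_\ext+o_2(1).
\]
The leading term is the transfer matrix of $\bU^\star\bq^\star$, and the subsequences were chosen independently of $\tau$. Lemma~\ref{l:transfer}(ii) gives $\bq(t_n+\cdot,z_n)\to\bU^\star\bq^\star$ in $L^2(0,1)$.
\end{proof}

\begin{remark}[Types of solitons]
If $k_j\notin\ii(0,E_0]$, then $\bc_j$ can be chosen as an eigenvector of $\bX_+(k_j)$, with eigenvalue $\ii\mu_j$. The cases $\mu_j=\hat\zeta(k_j)$ and $\mu_j=\zeta(k_j)$ give the solitons of types II and III in~\cite{lbk}. The two blocks of~\eqref{e:vj} balance on the ray $t/z=\Im G(k_j)/(2\Im\mu_j)$. Solitons of type I do not move in a dark medium~\cite{lbk}, and they do not appear in $\bq_\sol$.
\end{remark}

\section{Long-distance behavior, part II: Lorentzian line shape}
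\label{s:lorentz}

We now compute $\bU$ for $g(k)=\epsilon/(\pi(k^2+\epsilon^2))$, for which $G(k)=-1/(k+\ii\epsilon)$. With $\cG_x$ and $x$ as in~\eqref{e:headline}, define
\[
\Theta(x)=2\tr\arctan(\nu\cG_x).
\]
The operator $\cG_x$ is self-adjoint and of trace class, so this agrees with the determinant formula in~\eqref{e:headline}.

\subsection{The Gaussian problem}

The front is produced by atoms with detuning of order $\sqrt z$. We therefore use the variable $\kappa=-\sqrt{2\epsilon z}/k$, which preserves $\Complex^+$, and the function
\[
\sigma_G=\nu\,\e^{-\ii\kappa x-\kappa^2/4}.
\]

\begin{lemma}
\label{l:gauss}
Let $\bN_G(x,\kappa)$ be the outer factor of $\bL_{\sigma_G}^\dagger\bL_{\sigma_G}$ in the variable $\kappa$, with limit $\bI$. It is smooth for real $\kappa$, and
\[
\bL_\nu\,\bN_G(x,0)^{-1}=\bR(\Theta(x)).
\]
Moreover $0\le\Theta\le2\theta$, $\Theta(-\infty)=0$ and $\Theta(+\infty)=\theta$.
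\end{lemma}

The proof is in Appendix~\ref{a:gauss}.

\subsection{The polarization front}

\begin{theorem}[Profile of the front]
\label{t:front}
For a Lorentzian line,
\[
\lim_{z\to\infty}\ \sup_{t\ge0}\ \Big|\bU(t,z)-\bR\Big(\Theta\Big(\frac{E_0^2t-z}{\sqrt{8\epsilon z}}\Big)\Big)\Big|=0 .
\]
\end{theorem}

\begin{proof}
Let $t_*=2z/E_0^2$.

\emph{Case $0\le t\le t_*$.} For large $|k|$,
\[
\frac{\ii zG}2-\ii\hat\zeta t=\frac{\ii(E_0^2t-z)}{2k}-\frac{\epsilon z}{2k^2}+O(z|k|^{-3})=-\ii\kappa x-\frac{\kappa^2}4+O(z|k|^{-3}).
\]
Hence $|\sigma-\sigma_G|\le Cz|k|^{-3}\e^{-\epsilon z/(4k^2)}$ for large $|k|$. For bounded $k$, both functions are $O(\e^{-cz})$. It follows that
\begin{equation}
\label{e:sigmaG}
\|\sigma-\sigma_G\|_2=O(z^{-1/4}).
\end{equation}
By Lemma~\ref{l:gauss}, $\bR(\Theta(x))\bN_G(x,\kappa(k))$ is the outer factor of $\bL_{\sigma_G}^\dagger\bL_{\sigma_G}$ in the variable $k$, with limit $\bL_\nu$. By Lemma~\ref{l:outer} and~\eqref{e:sigmaG}, it differs from $\bN$ by $O(z^{-1/4})$ in $H^2$, and so also at $k=\ii$.

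Lemma~\ref{l:outer} with $\widetilde\bA=\bI$ shows that $\bN_G-\bI$ is bounded in $H^2(\d\kappa)$, uniformly in $x$. The point $k=\ii$ corresponds to $\kappa=\ii\sqrt{2\epsilon z}$, where therefore $\bN_G=\bI+O(z^{-1/4})$. This proves the claim for $t\le t_*$.

\emph{Case $t\ge t_*$.} Here $x\ge x_*=\sqrt{z/(8\epsilon)}\to\infty$, so we must show that $\bU\to\bR(\theta)$. Let $d$ be the scalar outer factor of $1+|\sigma|^2$ with limit $1/\cos\theta$. Let $h=\sigma^*/(1+|\sigma|^2)$, whose limit is $h_\infty=\sin\theta\cos\theta$. The matrix
\[
\widetilde\bA=\bR(\theta)\bpm d&dh\\0&1/d\epm
\]
satisfies $\widetilde\bA^\dagger\widetilde\bA=\bL_\sigma^\dagger\bL_\sigma$ and $\widetilde\bA-\bL_\nu\in L^2$. We show that $\cP_-(h-h_\infty)=o_2(1)$, uniformly in $t\ge t_*$.

Let $m(k)$ be the $(2,2)$ entry of $\e^{(t-t_*)\bX_+}$. It is bounded by one in $\Complex^+$, and $m-1\in H^2$. On $\Real$ it differs from $\e^{\ii\hat\zeta(t-t_*)}$ by at most $2E_0^2/\zeta^2$. Using $|h|\le\nu|s|$, and~\eqref{e:sigmaG} at $t=t_*$, we get
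\[
h=m\,\e^{\ii\kappa x_*}h_0(\kappa)+o_2(1),\qquad
h_0(\kappa)=\frac{\nu\e^{-\kappa^2/4}}{1+\nu^2\e^{-\kappa^2/2}}=\int_\Real\hat h_0(y)\e^{\ii\kappa y}\,\d y ,
\]
where $\hat h_0$ is a Schwartz function. Now write
\[
\e^{\ii\kappa x_*}h_0-h_\infty=\int_\Real\hat h_0(y)\big(\e^{\ii\kappa(x_*+y)}-1\big)\,\d y .
\]
We have $\|\e^{\ii\kappa y}-1\|_2=Cz^{1/4}|y|^{1/2}$. The part of the integral with $y>-x_*$ lies in $H^2$. The part with $y<-x_*$ is $o_2(1)$, because $\hat h_0$ decays rapidly. This proves the assertion about $h$.

Lemma~\ref{l:outer} now gives $\bN=\widetilde\bA+o_2(1)$. Take the Poisson integral at $k=\ii$. The contribution of $dh$ tends to zero, because $|h|\le\nu|s|$. For the same reason $|d(\ii)|\to1$. Since $|s|$ is even on $\Real$, the function $d$ is positive on the imaginary axis, so $d(\ii)\to1$. Thus $\bU\to\bR(\theta)$.
\end{proof}

Theorems~\ref{t:resolution} and~\ref{t:front} give $\bq=\bR(\Theta(x))\bq_\sol+o(1)$ for large $t$ and $z$. Without slow solitons, the three theorems combine into one formula.

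\begin{corollary}
Assume (A1)--(A4), with a Lorentzian line and $N=0$. Then $f(t+\cdot)\to E_0\e^{\ii\chi}$ in $L^2(0,1)$ as $t\to+\infty$, with $\chi$ given by~\eqref{e:chi}. Moreover,
\[
\lim_{z\to\infty}\ \sup_{t\in\Real}\int_t^{t+1}\Big|\bq(\tau,z)-f(\tau)\bpm\cos\Theta(x(\tau,z))\\ \sin\Theta(x(\tau,z))\epm\Big|^2\,\d\tau=0 .
\]
\end{corollary}

\begin{proof}
Given $t_n\to+\infty$, use Theorem~\ref{t:matching} to choose $z_n\ge t_n^2$ with $\bq(\cdot,z_n)$ within $1/n$ of $(f,0)^\top$ in $L^2(t_n,t_n+1)$. Then $x\to-\infty$, and Theorems~\ref{t:resolution} and~\ref{t:front} give the first claim.

For the second claim, take any $z_n\to\infty$ and any $t_n$. If $t_n$ is bounded above, then $\Theta\to0$ and Theorem~\ref{t:matching} applies. If $t_n\to+\infty$, use Theorems~\ref{t:resolution} and~\ref{t:front}, the first claim, and the uniform continuity of $\Theta$.
\end{proof}

\begin{remark}[Small angles]
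For small $\theta$, $\Theta=2\nu\tr\cG_x+O(\theta^3)=\frac\theta2(1+\operatorname{erf}x)+O(\theta^3)$. This is the diffusive spreading predicted by the linear theory of EIT. The determinant in~\eqref{e:headline} extends it to all angles below $\pi/2$. The case of orthogonal backgrounds is not covered by Theorems~\ref{t:resolution} and~\ref{t:front}.
\end{remark}

\appendix
\section*{Appendix: Proofs and calculations}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Outer factors: proof of Lemma~\ref{l:outer}}
\label{a:outer}

By the Wiener-Masani theorem~\cite{wm}, a weight with $c\le\bW\le1/c$ can be written as $\bW=\bA_0^\dagger\bA_0$ with $\bA_0^{\pm1}\in H^\infty$. The operator $h\mapsto\cP_+(\bW h)$ is positive and invertible on $H^2$. So there is a matrix $\mathbf h\in H^2$ with
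\[
\cP_+(\bW\mathbf h)=-\cP_+\big((\bW-\bA_\infty^\dagger\bA_\infty)\bA_\infty^{-1}\big).
\]
Put $\bM=\bA_\infty^{-1}+\mathbf h$. Then $\bW\bM=\bA_\infty^\dagger+\mathbf h_-$, where $\cP_+\mathbf h_-=0$, and so $\bA_0\bM=\bA_0^{-\dagger}(\bA_\infty^\dagger+\mathbf h_-)$. After mapping to the disc, the left side lies in the Hardy space and the right side lies in its conjugate. Both are therefore constant. The constant is unitary, because $\bM^\dagger\bW\bM-\bI\in L^2$. Hence $\bA=\bM^{-1}$ has all the properties in (i).

For (ii), let $\bO=\bA\widetilde\bA^{-1}-\bI$ and $\bO'=\widetilde\bA\bA^{-1}-\bI$. Since multiplication by $\bA^{\pm1}$ preserves $H^2$,
\[
\cP_-\bO=\cP_-\big(\bA\,\cP_-(\widetilde\bA^{-1}-\bA_\infty^{-1})\big),\qquad
\cP_-\bO'=\cP_-\big(\cP_-(\widetilde\bA-\bA_\infty)\,\bA^{-1}\big).
\]
Also $\bO^\dagger-\bO'=\widetilde\bA^{-\dagger}(\bW-\widetilde\bA^\dagger\widetilde\bA)\bA^{-1}$ and $\|\cP_+\bO\|_2=\|\cP_-\bO^\dagger\|_2$. These identities bound $\|\bO\|_2$ as claimed. Uniqueness in (i) follows from (ii).

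\subsection{Transfer matrices: proof of Lemma~\ref{l:transfer}}
\label{a:transfer}

Write $\bT(\tau,t')\be_{j+1}=(a,\mathbf u)^\top$, and let $h(k)=1-u_j(t,k)$. The function $\Re h$ is bounded, nonnegative and harmonic in $\Complex^+$. On $\Real$ we have $|(\bT-\bI)\be_{j+1}|^2=2\Re h$. The Poisson formula and monotone convergence give
\[
\|(\bT-\bI)\be_{j+1}\|_2^2=\lim_{y\to\infty}2\pi y\Re h(\ii y).
\]
At $k=\ii y$,
\[
a(\tau)=-\int_{t'}^\tau\e^{-2y(\tau-\tau')}\bq^\dagger\mathbf u\,\d\tau',\qquad \mathbf u_\tau=\bq a,\qquad|\mathbf u|\le1 .
\]
Thus $\|a\|_{L^2(t',t)}=O(1/y)$, and $\mathbf u$ tends uniformly to its initial value. It follows that $2ya\to-q_j^*$ in $L^2(t',t)$. Then $2yh(\ii y)=-2y\int q_ja\,\d\tau\to\int|q_j|^2\d\tau$, which proves~\eqref{e:plancherel}.

If $\bq_n\to\bq$ in $L^2$, then the last two columns of $\bT_n-\bI$ converge pointwise in $k$. Their norms converge by~\eqref{e:plancherel}, so they converge in $L^2$. On $\Real$, the first column is $\bT\be_1=\e^{2\ii k(t-t')}(\bT\be_2\times\bT\be_3)^*$. This completes (i).

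For (ii), identity~\eqref{e:plancherel} shows that the norms of $\bq_n$ converge. Let $\bq$ be a weak limit of a subsequence. For fixed $k$, the matrices $\bT_n(\cdot,t')$ are equicontinuous. Passing to the limit in their integral equation shows that they converge to the transfer matrix of $\bq$. So $\bq$ has the prescribed transfer matrices, which determine it. By~\eqref{e:plancherel}, its norm is the limit of the norms. The convergence is therefore strong.

\subsection{Scattering data: proof of Lemma~\ref{l:data}}
\label{a:data}

In the rotated basis, $\bX=\diag(\bX_+,0)+\Delta\bQ$, where $\Delta\bQ$ is built from $\Delta\bq=\bR(\theta)^{-1}(\bq_0-\bq_+)$. We have $\beta_t=\Delta q_2\,\xi_1$ and $|\xi_1|\le1$, which gives (i).

For real $k$, let $\mathbf E(t)=\diag(\e^{t\bX_+},1)$ and $\bc(t)=\mathbf E(t)^{-1}(\bxi,\beta)^\top$. Then $\bc_t=\bM\bc$ with $\bM=\mathbf E^{-1}\Delta\bQ\,\mathbf E$. So $\bc(t)$ converges uniformly in $k$ to a unit vector $\bc_\infty$. We claim that
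\begin{equation}
\label{e:born}
\Big\|\int_t^{t'}\bM\,\d\tau\Big\|_2\le C\big(\|\Delta\bq\|_{L^1(t,\infty)}+\|\Delta\bq\|_{L^2(t,\infty)}\big),\qquad t'>t .
\end{equation}
Diagonalize $\bX_+$ by $\bY$. Replacing $\bY$ by $\bI$ changes the integral by $O(\|\Delta\bq\|_{L^1}/(1+|k|))$. The remaining entries are Fourier integrals of the components of $\Delta\bq$ at the frequencies $\pm2\lambda$ and $\pm\zeta$. For $|k|\ge1$ these frequencies have derivatives bounded away from zero, so Plancherel's theorem applies. For $|k|\le1$ we use the $L^1$ bound. This proves~\eqref{e:born}.

Gronwall's inequality, applied to
\[
\bc(t')-\bc(t)=\Big(\int_t^{t'}\bM\,\d\tau\Big)\bc(t)+\int_t^{t'}\bM(\tau)\big(\bc(\tau)-\bc(t)\big)\,\d\tau,
\]
gives $\|\bc(t)-\bc_\infty\|_2\to0$. For fixed $t$, we have $\bc(t)-(0,\sin\theta,\cos\theta)^\top\in L^2$ by~\eqref{e:jost} and Lemma~\ref{l:transfer}(i). Writing $\bc_\infty=\diag(\bY,1)(\eta_1,\eta_2,b)^\top$ proves (ii).

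For (iii) we use Levinson's theorem~\cite[Ch.~3]{cl}. It states that an integrable perturbation of a constant diagonalizable system, with eigenpairs $(\mu,\mathbf y)$, has a basis of solutions $\e^{\mu t}(\mathbf y+o(1))$. At $k_j\ne\ii E_0$ the eigenvalues $\ii\zeta$, $\ii\hat\zeta$ and $0$ are distinct, and the first two have negative real part. Expand $(\bxi,\beta)^\top$ in this basis. The coefficient belonging to the eigenvalue $0$ is $b(k_j)=0$. The other two coefficients are not both zero, and they define $\bc_j$.

\subsection{The background block: proof of Lemma~\ref{l:block}}
\label{a:block}

For real $k$, set
\[
\widetilde\bA(t)=\bC\,\bY\bpm\delta(\zeta)&-\eta_1\eta_2^*\,\e^{2\ii\lambda t}/\delta(\zeta)^*\\0&\delta(\hat\zeta)\epm\bY^\dagger .
\]
By~\eqref{e:delta}, $\widetilde\bA^\dagger\widetilde\bA=\bI-\bxi_{\rm as}\bxi_{\rm as}^\dagger$. The diagonal entries of the triangular matrix contribute $\bDelta$, and $\bDelta-\bA_\infty\in H^2$. Since $\eta_1\in L^2$, we have
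\[
\widetilde\bA^{\pm1}=\bDelta^{\pm1}+\e^{2\ii\lambda t}\bM_\pm(k)
\]
with fixed matrices $\bM_\pm\in L^2$.

For any $m\in L^2$, we have $\cP_-(\e^{2\ii\lambda t}m)=o_2(1)$ as $t\to+\infty$. By density it is enough to check this for smooth $m$ with compact support away from $0$. On that support $\lambda'\ge c>0$. One integration by parts then gives $\int\e^{2\ii\lambda t+\ii ku}m\,\d k=O(1/(t+u))$ for $u\ge0$, and the claim follows from Plancherel's theorem.

Lemmas~\ref{l:outer} and~\ref{l:data}(ii) now yield $\bA=\widetilde\bA+o_2(1)$. The term $\e^{2\ii\lambda t}\bM_+$ tends weakly to zero, so the Cauchy integral formula gives (i). Since $\zeta-\hat\zeta=2\lambda$, we have exactly
\[
\widetilde\bA(t+\tau)\e^{\tau\bX_+}\widetilde\bA(t)^{-1}=\bC\e^{\tau\bX_+}\bC^{-1},
\]
which gives (ii). Finally, $\bp=\widetilde\bA^{-\dagger}\bxi_{\rm as}+o_2(1)$. Both $\widetilde\bA-\bA_\infty$ and $\bxi_{\rm as}-(0,\sin\theta\,\e^{\ii\hat\zeta t})^\top$ are dominated by a fixed $L^2$ function, which gives (iii).

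\subsection{The Gaussian problem: proof of Lemma~\ref{l:gauss}}
\label{a:gauss}

The calculation follows the usual treatment of Hankel determinants; compare~\cite{bb,kra}. Put $\phi(u)=\nu\pi^{-1/2}\e^{-(u-x)^2}$, so that $\sigma_G=\int_\Real\phi(u)\e^{-\ii\kappa u}\d u$. The operator $\cF=\nu\cG_x$ has kernel $\phi(u+v)$.

\subsubsection*{Marchenko equations}
By uniqueness of scalar outer factors, $\det\bN_G=1$. Hence $\bN_G\bL_{\sigma_G}^{-1}\in SU(2)$ on $\Real$, and its second column is that of $\bN_G$. Thus
\[
\bN_G=\bpm\alpha_2^*&\alpha_1\\-\alpha_1^*&\alpha_2\epm\bL_{\sigma_G},\qquad
\alpha_1=\int_0^\infty a_1\e^{\ii\kappa u}\,\d u,\qquad \alpha_2=1+\int_0^\infty a_2\e^{\ii\kappa u}\,\d u .
\]
Analyticity of the first column requires $a_1^*=\phi+\cF a_2$ and $a_2^*=-\cF a_1$. The unique solution is real:
\[
a_1=(I+\cF^2)^{-1}\phi,\qquad a_2=-\cF a_1 .
\]
These functions are smooth in $(u,x)$ and decay rapidly in $u$, so $\bN_G$ is smooth in $\kappa$.

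Differentiating the two equations and integrating by parts, we find that $\tilde a_1=(\partial_x+\partial_u)a_1$ and $\tilde a_2=\partial_xa_2$ satisfy
\[
\tilde a_1=\cF\tilde a_2,\qquad \tilde a_2=-\cF\tilde a_1-a_1(0)\phi .
\]
The unique solution is $\tilde a_1=a_1(0)a_2$ and $\tilde a_2=-a_1(0)a_1$. Integrating over $u$ gives, at $\kappa=0$,
\begin{equation}
\label{e:rot}
\partial_x\alpha_1=a_1(0)\,\alpha_2,\qquad\partial_x\alpha_2=-a_1(0)\,\alpha_1 .
\end{equation}

\subsubsection*{The angle}
Let $\varphi_j$ be real orthonormal eigenfunctions of $\cF$, with eigenvalues $\omega_j$. Since $(\partial_x\cF)\varphi_j=-\omega_j\varphi_j'$, we have $\langle\varphi_j,(\partial_x\cF)\varphi_j\rangle=\frac12\omega_j\varphi_j(0)^2$. In particular,
\[
\phi(0)=2\tr\partial_x\cF=\sum_j\omega_j\varphi_j(0)^2 .
\]
Also $\langle\varphi_j,\phi\rangle=\omega_j\varphi_j(0)$ and $a_1(0)=\phi(0)-\langle\phi,\cF a_1\rangle$. Therefore
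\[
a_1(0)=\sum_j\frac{\omega_j\varphi_j(0)^2}{1+\omega_j^2}=2\tr\big((I+\cF^2)^{-1}\partial_x\cF\big)=\Theta'(x).
\]
As $x\to-\infty$, we have $(\alpha_1,\alpha_2)\to(0,1)$ and $\Theta\to0$. So~\eqref{e:rot} gives $(\alpha_1,\alpha_2)=(\sin\Theta,\cos\Theta)$ at $\kappa=0$. This is the identity $\bL_\nu\bN_G(x,0)^{-1}=\bR(\Theta)$.

\subsubsection*{The limit as $x\to+\infty$}
We have $\|\cG_x\|\le1$. Up to positive factors depending on $u$ alone and on $v$ alone, the kernel of $\cG_x$ is $\e^{-2uv}$. Its $n\times n$ minors at increasing points therefore have the strict sign $(-1)^{n(n-1)/2}$. Jentzsch's theorem states that a compact operator with positive kernel has a simple, positive, strictly dominant eigenvalue. Apply it to the exterior powers of $\cG_x$, as in~\cite{karlin}. It shows that the eigenvalues of $\cG_x$ alternate in sign, in the order $\gamma_1>-\gamma_2>\gamma_3>\dots>0$. Hence, for every odd function $h\in C^1[-1,1]$,
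\begin{equation}
\label{e:alt}
\tr h(\cG_x)=\int_{S_x}h'(y)\,\d y,\qquad S_x=\bigcup_{n\ge1}(|\gamma_{2n}|,\gamma_{2n-1})\subset(0,1).
\end{equation}
Taking $h(y)=2\arctan(\nu y)$ gives $0\le\Theta\le2\theta$.

For odd $n$, write $\tr\cG_x^n$ as an integral over $u_1,\dots,u_n>0$, and substitute $y_i=u_i+u_{i+1}-x$ with cyclic indices. The Jacobian is $2$, and the domain increases to $\Real^n$ as $x\to+\infty$. So $\tr\cG_x^n\to\frac12$. This says that $\tr h(\cG_x)\to\frac12h(1)$ for odd polynomials $h$. By~\eqref{e:alt} and density, the same holds for all odd $h\in C^1[-1,1]$. In particular, $\Theta(+\infty)=\arctan\nu=\theta$.

\end{document}
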